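\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Monlt}{\operatorname{Mon}^2_{\operatorname{lt}}}
\newcommand{\Or}{\operatorname{O}}
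\newcommand{\Ort}{\widetilde{\operatorname{O}}{}^{+}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}

\title[Monodromy of moduli spaces of sheaves: a short proof]{A short proof of the monodromy theorem for singular moduli spaces of sheaves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Onorati, Perego and Rapagnetta which computes the locally trivial monodromy group of a moduli space of sheaves on a K3 surface with non-primitive Mukai vector, and identifies it with the monodromy group of the most singular locus. We write down elementary monodromy operators on two moduli spaces, one of rank zero and one of positive rank. A lemma on lattices shows that they generate the expected group however the two spaces are deformed into each other, so the deformation never has to be followed in cohomology.
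\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

To apply the global Torelli theorem of Bakker and Lehn \cite{BL} to a symplectic variety $X$, one has to know its locally trivial monodromy group $\Monlt(X)\subset\Or(\oH^2(X,\ZZ))$. This paper is concerned with the deformations of the moduli spaces $M_v(S,H)$ of semistable sheaves on a projective K3 surface $S$. Throughout, $v=mw$ is a Mukai vector with $w$ primitive and $w^2=2k>0$, and $H$ is a $v$-generic polarisation.

Write $\sfW(X)$ for the group of orientation preserving isometries of $\oH^2(X,\ZZ)$ which induce $\pm\id$ on the discriminant group. For $m=1$, Markman proved that every element of $\sfW(X)$ is a monodromy operator \cite{Mar08}, and later that there are no others \cite{Mar10}. Onorati treated the case $(m,k)=(2,1)$ in \cite{Ono}. The general case is the following theorem of Onorati, Perego and Rapagnetta.

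\begin{thmA}[{\cite[Theorems A.1 and A.2]{OPR}}]
If an irreducible symplectic variety $X$ is locally trivially deformation equivalent to $M_v(S,H)$, with $m>1$, then
\[ \Monlt(X)=\sfW(X). \]
\end{thmA}

Their second result concerns the most singular locus $i\colon Y\to X$, which is a deformation of $M_w(S,H)$. A locally trivial family containing $X$ restricts to a smooth family containing $Y$. Let $i^\sharp$ send the monodromy of the first family along a loop to the monodromy of the second.

\begin{thmB}[{\cite[Theorems B.1 and B.2]{OPR}}]
For $X$ as in Theorem A, this rule defines an isomorphism
\[ i^\sharp\colon\Monlt(X)\stackrel{\sim}{\longrightarrow}\Mon^2(Y). \]
If $X=M_v(S,H)$, and the second cohomology groups of $X$ and $Y$ are identified with $v^\perp=w^\perp$ by the Mukai isometries, then $i^\sharp$ is the identity.
\end{thmB}

Our purpose is to give a simpler proof of both theorems, for all $m>1$ and $k>0$.

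\subsection*{Outline of the proof}
The main point is the inclusion $\sfW(X)\subset\Monlt(X)$. The proof in \cite{OPR} follows \cite{Mar08}, and has been adapted to abelian surfaces in \cite{Bue}. It starts from Markman's generators for the stabiliser of $v$ in the Mukai lattice and realises each of them by a closed chain of deformations and Fourier--Mukai transforms. One has to know that each transform preserves stability, and to follow each chain in cohomology. This is done by comparing two representations of a groupoid.

We construct no such chain. Instead we look at two moduli spaces separately.
\begin{enumerate}
\item For $v=(m,0,-mk)$ the second cohomology is $L\oplus\langle-2k\rangle$, where $L$ is the K3 lattice. Deformations of the surface give the group $\Or^+(L)$.
\item For $v=(0,mh,0)$, tensor products with line bundles give all the Eichler transvections along an isotropic vector of divisibility one. Duality gives an operator acting as $-\id$ on the discriminant group.
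\end{enumerate}
An arbitrary parallel transport operator carries the isotropic vector in (2) to some vector $z\in L\oplus\langle-2k\rangle$. The key observation, Lemma~\ref{lemma:key}, is that it does not matter which one. For \emph{every} isotropic $z$ of divisibility one, $\Or^+(L)$ and the transvections along $z$ generate all orientation preserving isometries that are trivial on the discriminant group. The proof uses only Eichler's criterion.

We take as known the foundational results on $M_v(S,H)$ in \cite{KLS,PR23,PR24} and Markman's upper bound for smooth manifolds, all of which are also inputs of \cite{OPR}. One of them is that the deformation class of $M_v(S,H)$ depends only on $(m,k)$. Its proof does involve Fourier--Mukai transforms, but we need only the statement, and nothing about the induced map on cohomology.

Several ingredients come from earlier work. Step (1) is a condensed form of \cite[Section~3]{OPR}, and the idea of bounding $\Monlt(X)$ from above by restricting to $Y$ is that of \cite[Section~4.2]{OPR}. We prove both here. Transvections were used to compute monodromy groups in \cite{MR,Ono}. The paper \cite{Ono} also conjugates them by a reflection, and it combines operators from two families, there by means of an explicit parallel transport. It is classical that a line bundle acts on the Mukai lattice as a transvection. The new point is to combine step (2) with Lemma~\ref{lemma:key}, which replaces Sections~2 and~4.1 of \cite{OPR}.

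\subsection*{Plan of the paper}
Section~\ref{section:prelim} states the geometric results that we quote. Section~\ref{section:lattice} contains the lemma on lattices, and Section~\ref{section:operators} carries out steps (1) and (2). Theorems A and B are proved in Section~\ref{section:main}.

\section{Preliminaries}\label{section:prelim}

This section fixes the notation and collects known results.

\subsection{Locally trivial monodromy operators}

We refer to \cite{BL} for primitive symplectic varieties, a class of compact K\"ahler spaces which includes the irreducible symplectic ones. Their second integral cohomology, taken modulo torsion, is a lattice under the Beauville--Bogomolov--Fujiki form.

A proper morphism $p\colon\cX\to B$ onto a connected analytic space is a \emph{locally trivial family} if every point of $\cX$ has a neighbourhood which is, over $B$, the product of an open subset of a fibre and an open subset of $B$. Suppose that the fibres are primitive symplectic. Then any two of them are called \emph{locally trivially deformation equivalent}, and transport in $R^2p_*\ZZ$ along a path is an isometry \cite[Lemma~5.7]{BL}, called a \emph{parallel transport operator}.

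These operators can be composed, by glueing families along a fibre. Those from $X$ to itself form the group $\Monlt(X)$, written $\Mon^2(X)$ if $X$ is smooth. A parallel transport operator from $X$ to $X'$ conjugates $\Monlt(X)$ onto $\Monlt(X')$ and, like any isometry, $\sfW(X)$ onto $\sfW(X')$. An automorphism $\varphi$ of $X$ acts by a monodromy operator: use the family $(X\times\CC)/\ZZ\to\CC/\ZZ$, where $1\in\ZZ$ acts by $(x,t)\mapsto(\varphi(x),t+1)$.

\begin{thm}[{\cite{Mar10}; see \cite[Section~9.1]{Mar11}}]\label{thm:Markman}
If $Y$ is an irreducible holomorphic symplectic manifold of $K3^{[k+1]}$ type, with $k\geq1$, then $\Mon^2(Y)\subset\sfW(Y)$.
\end{thm}

\subsection{Moduli spaces of sheaves on K3 surfaces}\label{section:moduli}

The Mukai lattice of a projective K3 surface $S$ is $\oH^{\operatorname{even}}(S,\ZZ)$, with $(r,c,s)^2=c^2-2rs$. The Mukai vector of a sheaf $E$ is $v(E)=\ch(E)\sqrt{\td_S}$; in rank zero it equals $(0,c_1(E),\chi(E))$. We write $M_v=M_v(S,H)$ for the moduli space of Gieseker $H$-semistable sheaves with Mukai vector $v$, and $M_v^s$ for its stable locus.

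\begin{defn}\label{defn:generic}
A polarisation $H$ is \emph{$v$-generic} if the following holds for all sheaves $0\neq F\subset E$ with $v(E)=v$.
\begin{enumerate}
\item In positive rank: if $E$ is $\mu_H$-semistable and $\mu_H(F)=\mu_H(E)$, then $c_1(F)/\rk F=c_1(E)/\rk E$.
\item In rank zero: if $E$ is $H$-semistable and $F$ has the same reduced Hilbert polynomial as $E$, then $v(F)\in\QQ v$.
\end{enumerate}
If moreover $v=mw$, with $m\geq1$, $w$ primitive and $w^2=2k>0$, then $(S,v,H)$ is called an \emph{$(m,k)$-triple}.
\end{defn}

This is the terminology of \cite{OPR}; in \cite{PR23} such an $H$ is called general with respect to $v$. If $v$ has positive rank, a locally finite set of hyperplanes cuts the ample cone into open convex cones, the \emph{$v$-chambers}. The polarisations in a $v$-chamber are $v$-generic, and they all define the same stable and semistable sheaves \cite[Proposition~2.5, Lemma~2.9]{PR23}.

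\begin{thm}[{\cite[Theorems~1.7 and~1.10]{PR23}}]\label{thm:deformation}
The moduli space of an $(m,k)$-triple is an irreducible symplectic variety. For fixed $m$ and $k$, any two of these varieties are locally trivially deformation equivalent.
\end{thm}

In particular $M_w$ is of $K3^{[k+1]}$ type. The \emph{most singular locus} of a variety $X$ is the last non-empty term of the sequence $X_0=X$, $X_{j+1}=(\operatorname{Sing}X_j)_{\operatorname{red}}$. The most singular locus of $M_{mw}$ is $M_w$, embedded by
\[ i_m\colon M_w\longrightarrow M_{mw},\qquad E\longmapsto E^{\oplus m} \]
(see the proof of \cite[Theorem~4.4]{KLS}).

In the next statement $(-)^\vee$ is the ring involution of even cohomology which acts by $(-1)^j$ on $\oH^{2j}$, and $[-]_6$ is the component in $\oH^6$. A \emph{quasi-universal family} of similitude $\rho\geq1$ is a sheaf on $S\times M_v^s$, flat over $M_v^s$, whose fibre over each point $[E]$ is $E^{\oplus\rho}$. Such families always exist.

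\begin{thm}[{\cite[Theorem~1.6, Sections~3 and~4]{PR24}}]\label{thm:lambda}
For every $(m,k)$-triple there is an isometry $\lambda_v\colon v^\perp\to\oH^2(M_v,\ZZ)$, the Mukai isometry, with the following properties.
\begin{enumerate}
\item The restriction $\oH^2(M_v,\QQ)\to\oH^2(M_v^s,\QQ)$ is injective, and for any quasi-universal family $\cE$ of similitude $\rho$,
\begin{equation}\label{eq:lambda}
\lambda_v(\alpha)|_{M_v^s}=\frac1\rho\,p_{M*}\bigl[p_S^*\bigl(\alpha^\vee\sqrt{\td_S}\bigr)\ch(\cE)\bigr]_6 .
\end{equation}
\item For $1\leq d<m$, the direct sum map $\sigma_d\colon M_{dw}\times M_w\to M_{(d+1)w}$ satisfies
\[ \sigma_d^*\lambda_{(d+1)w}=\operatorname{pr}_1^*\lambda_{dw}+\operatorname{pr}_2^*\lambda_w. \]
\end{enumerate}
\end{thm}

Item (2) is \cite[Proposition~4.11]{PR24}. The overall sign in \eqref{eq:lambda} is a convention and plays no role. From now on we use $\lambda_v$ to regard $\Monlt(M_v)$ as a subgroup of $\Or(v^\perp)$.

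\begin{rmk}
The genericity condition in \cite{PR24} is slightly stronger than ours. By \cite[Remark~2.13]{PR23}, each of our moduli spaces is equal to one considered there, possibly after tensoring the sheaves with $H$. Formula \eqref{eq:lambda} is unchanged when $\cE$ is tensored with $H$ and $\alpha$ is multiplied by $\ch(H)$, so the theorem holds as stated.
\end{rmk}

\subsection{Polarised families}

Let $H$ be a primitive polarisation on $S$, with class $h$. The period domain of $h^\perp\subset\oH^2(S,\ZZ)$ is the space of oriented positive planes in $h^\perp\otimes\RR$. A subscript $h$ denotes the stabiliser of $h$.

\begin{prop}[{\cite[Chapters~5--7]{Huy}, \cite[Proposition~6.8]{Mar08}}]\label{prop:K3}
The pair $(S,H)$ is a fibre of a family $(S_b,H_b)_{b\in B}$ of polarised K3 surfaces, over a smooth connected quasi-projective base, whose local period maps are open and whose monodromy group is $\Or^+(\oH^2(S,\ZZ))_h$.
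\end{prop}

\begin{prop}[{\cite[Proposition~2.14, Lemma~2.21]{PR23}, \cite[Propositions~3.5 and~4.4]{PR24}}]\label{prop:relative}
Suppose also that $(S,v,H)$ is an $(m,k)$-triple, with $v=(r,jh,s)$ for some $j\in\ZZ$. The set $B^\circ\subset B$ where $H_b$ is $v$-generic is Zariski open. The spaces $M_v(S_b,H_b)$ form a locally trivial family over $B^\circ$, and their Mukai isometries form an isomorphism of local systems.
\end{prop}

Since $B$ is smooth, $\pi_1(B^\circ)\to\pi_1(B)$ is surjective. Extending isometries by the identity on $\oH^0\oplus\oH^4$, we therefore have, for such triples,
\begin{equation}\label{eq:polarised}
\Or^+(\oH^2(S,\ZZ))_h\subset\Monlt(M_v(S,H)).
\end{equation}

\section{A lemma on lattices}\label{section:lattice}

After recalling Eichler's criterion, we prove the lemma on which the argument rests.

\subsection{Eichler transvections}

Let $\Lambda$ be an even lattice. The group $\Or^+(\Lambda)$ consists of the isometries preserving the orientation of maximal positive subspaces of $\Lambda\otimes\RR$. We write $\Ort(\Lambda)$ for its subgroup acting trivially on $\Lambda^*/\Lambda$. The \emph{divisibility} $\dv(x)$ of $x\neq0$ is the positive generator of the ideal $(x,\Lambda)$.

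For $z\in\Lambda$ isotropic and $a\in z^\perp$, the \emph{transvection}
\[ t(z,a)\colon y\longmapsto y-(a,y)z+(z,y)a-\tfrac12a^2(z,y)z \]
belongs to $\Ort(\Lambda)$. By \cite[Section~3.1]{GHS}, the map $a\mapsto t(z,a)$ is a homomorphism, $t(z,z)=\id$, and $g\,t(z,a)\,g^{-1}=t(gz,ga)$ for every isometry $g$.

A \emph{hyperbolic plane} is a lattice $U=\ZZ e\oplus\ZZ f$ with $e^2=f^2=0$ and $(e,f)=1$. For $U\subset\Lambda$, let $E_U$ be the group generated by all $t(e,a)$ and $t(f,a)$ with $a\in U^\perp$.

\begin{prop}[{Eichler's criterion, \cite[Proposition~3.3(i)]{GHS}}]\label{prop:Eichler}
Suppose that $U^\perp$ contains a hyperbolic plane. If $x,y\in\Lambda$ are primitive, $x^2=y^2$ and $x/\dv(x)\equiv y/\dv(y)$ modulo $\Lambda$, then some element of $E_U$ maps $x$ to $y$.
\end{prop}

\begin{rmk}\label{rmk:cone}
Let $N$ be a subgroup of $z^\perp$ and $K\subset N\otimes\RR$ a non-empty open cone. A group containing $t(z,a)$ for all $a\in N\cap K$ contains $t(z,a)$ for all $a\in N$. Indeed, fix $c\in N\cap K$. Then $a=(a+nc)-nc$, and both $a+nc$ and $nc$ lie in $K$ for $n\gg0$.
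\end{rmk}

\subsection{Generating the group $\Ort(\Lambda)$}

Let
\[ L=U_1\oplus U_2\oplus U_3\oplus E_8(-1)^{\oplus2} \]
be the K3 lattice, with standard basis $e_j,f_j$ of $U_j$. Put $\Lambda=L\oplus\ZZ\delta$, where $\delta^2=-2k$. We identify $\Or^+(L)$ with the stabiliser of $\delta$ in $\Or^+(\Lambda)$.

\begin{lemma}\label{lemma:key}
Let $z\in\Lambda$ be any isotropic vector of divisibility one. If a subgroup $G\subset\Or(\Lambda)$ contains $\Or^+(L)$ and the transvections $t(z,a)$ for all $a\in z^\perp$, then it contains $\Ort(\Lambda)$.
\end{lemma}

\begin{proof}
Write $z=x+n\delta$ with $x\in L$, so that $x^2=2kn^2$. A prime dividing $x$ would divide $2kn^2$, hence $(z,\delta)=-2kn$, and hence $\dv(z)$. So $x$ is primitive. By Proposition~\ref{prop:Eichler} for the unimodular lattice $L$, we may choose the decomposition of $L$ so that $x=e_1+kn^2f_1$.

The vector $d=f_1+e_2-f_2\in L$ satisfies $d^2=-2$ and $(d,z)=1$. The reflection $R(y)=y+(y,d)d$ lies in $\Or^+(L)\subset G$. The vectors $z$ and $Rz=z+d$ are isotropic and $(z,Rz)=1$, so they span a hyperbolic plane $U$, which is orthogonal to $U_3$. Conjugation by $R$ shows that $G$ also contains all transvections along $Rz$. Hence $E_U\subset G$.

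Now let $g\in\Ort(\Lambda)$. The primitive vectors $g\delta$ and $\delta$ have the same square, both have divisibility $2k$, and $g\delta/2k\equiv\delta/2k$ modulo $\Lambda$. By Proposition~\ref{prop:Eichler} there is $u\in E_U$ with $ug\delta=\delta$. Then $ug\in\Or^+(L)\subset G$, and so $g\in G$.
\end{proof}

\section{Monodromy operators on two moduli spaces}\label{section:operators}

Fix $m,k\geq1$. In this section we realise each of the two hypotheses of Lemma~\ref{lemma:key} on a suitable moduli space.

\subsection{Positive rank: the monodromy of the surface}

Let $S'$ be a projective K3 surface whose Picard lattice is a hyperbolic plane. Identify $\oH^2(S',\ZZ)$ with $L$ so that $\Pic(S')=U_1$. For $v'=(m,0,-mk)$ we have
\[ (v')^\perp=L\oplus\ZZ\delta=\Lambda,\qquad\delta=(1,0,k). \]
Fix a $v'$-chamber $\mathcal C$. The moduli space $M'=M_{v'}(S',H')$ is the same for all polarisations $H'$ in $\mathcal C$, and by \eqref{eq:lambda} so is its Mukai isometry.

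\begin{prop}\label{prop:positive}
The group $\Monlt(M')$ contains $\Or^+(L)$.
\end{prop}

\begin{proof}
Put $G=\Monlt(M')$. By \eqref{eq:polarised}, $G$ contains $\Or^+(L)_h$ for every integral class $h\in\mathcal C$. Choose linearly independent primitive classes $h_1,h_2\in\mathcal C$. If $a\in U_2^\perp$ satisfies
\[ (a,h_1)>0>(a,h_2), \]
then $h=(a,h_1)h_2-(a,h_2)h_1$ lies in $\mathcal C$ and is orthogonal to $a$ and to $U_2$. Thus $t(e_2,a)$ and $t(f_2,a)$ fix $h$, and so belong to $G$. The inequalities define a non-empty open cone in $U_2^\perp\otimes\RR$, so $E_{U_2}\subset G$ by Remark~\ref{rmk:cone}.

Given $g\in\Or^+(L)$, Proposition~\ref{prop:Eichler} provides $u\in E_{U_2}$ with $ugh_1=h_1$. Then $ug\in\Or^+(L)_{h_1}\subset G$, and so $g\in G$.
\end{proof}

\subsection{Rank zero: line bundles and duality}

Let $S$ be a K3 surface with $\Pic(S)=\ZZ H$, where $H$ is ample and its class $h$ has square $2k$. Put $v=(0,mh,0)$. Then $(S,v,H)$ is an $(m,k)$-triple; let $M$ be its moduli space. We have
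\begin{equation}\label{eq:split}
v^\perp=\bigl(\oH^0(S,\ZZ)\oplus\oH^4(S,\ZZ)\bigr)\oplus h^\perp .
\end{equation}
The first summand is a hyperbolic plane, and the second has signature $(2,19)$. In particular $z_0=(0,0,1)\in v^\perp$ is isotropic of divisibility one.

\begin{prop}\label{prop:zero}
The group $\Monlt(M)$ contains:
\begin{enumerate}
\item the transvections $t(z_0,a)$, for all $a\in v^\perp$ orthogonal to $z_0$;
\item the isometry $D\colon(r,c,s)\mapsto(r,-c,s)$, which preserves the orientation and acts as $-\id$ on the discriminant group.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The orthogonal complement of $z_0$ in $v^\perp$ is $\ZZ z_0\oplus h^\perp$, so it suffices to treat $a\in h^\perp$. Take the family of Proposition~\ref{prop:relative} and a small ball $\Delta\subset B^\circ$ around the point corresponding to $S$. Parallel transport in $\Delta$ identifies the cohomology of each $S_b$ with that of $S$. The groups $\Monlt(M_v(S_b,H_b))$, for $b\in\Delta$, are then all the same subgroup of $\Or(v^\perp)$.

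Let $P\subset h^\perp\otimes\RR$ be the period plane of $S$, and let $a_0\neq0$ be a vector of $h^\perp\otimes\RR$ orthogonal to $P$, so that $a_0^2<0$. For $a$ close to $a_0$, the orthogonal projection of $P$ to $a^\perp$ is a positive plane close to $P$. As the period map is open, this plane is the period of some $b\in\Delta$. Hence there is a non-empty open cone in $h^\perp\otimes\RR$ each of whose elements is of type $(1,1)$ on some $S_b$. By Remark~\ref{rmk:cone}, we may assume that $a=c_1(A)$ for a line bundle $A$ on some $S_b$, $b\in\Delta$.

We claim that $A$ has degree zero on every component of every curve in $|mH_b|$. Write such a curve as a sum $\sum C_j$ of integral curves, with repetitions allowed, and choose a line bundle $F_j$ on $C_j$ with $\chi(F_j)=0$. Each $F_j$ is stable, so $\bigoplus F_j$ is semistable with Mukai vector $v$. As $H_b$ is $v$-generic, the class of $C_j$ lies in $\QQ h$, which proves the claim.

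It follows that tensoring with $A^{\pm1}$ changes neither the Mukai vector of a pure sheaf $E$ with $v(E)=v$ nor that of any of its subsheaves. So $E\mapsto E\otimes A$ is an automorphism $\tau$ of $M_v(S_b,H_b)$ preserving the stable locus. If $\cE$ is a quasi-universal family, then so is $(\id\times\tau)_*(\cE\otimes p_S^*A)$. Since $\alpha^\vee\exp(a)=(\alpha\exp(-a))^\vee$, Theorem~\ref{thm:lambda}(1) gives $\tau^*\lambda_v(\alpha)=\lambda_v(\alpha\exp(-a))$. Finally,
\[ (r,c,s)\exp(-a)=\bigl(r,\;c-ra,\;s-(a,c)+\tfrac12ra^2\bigr)=t(z_0,a)(r,c,s). \]
Thus $t(z_0,a)=\tau^*$ is a monodromy operator.

(2) We use the standard duality $E\mapsto E^D=\mathcal{E}xt^1(E,\cO_S)$ of pure one-dimensional sheaves (cf.\ \cite{Mai}). A flat family $\cE$ of such sheaves has a locally free resolution with two terms, and the transposed map is a resolution of $\cE^D$. Hence $\cE^D$ is a flat family of the dual sheaves, $\cE^{DD}=\cE$, and $\ch(\cE^D)=-\ch(\cE)^\vee$. In particular duality preserves $c_1$ and changes the sign of $\chi$. It exchanges saturated subsheaves and pure quotients, so it preserves stability and semistability. It therefore defines an involution $\iota$ of $M$.

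If $\cE$ is quasi-universal, then so is $(\id\times\iota)_*\cE^D$. Since $(-)^\vee$ fixes $\sqrt{\td_S}$ and acts as $-1$ on $\oH^6$, we have
\[ \bigl[p_S^*\bigl(\alpha^\vee\sqrt{\td_S}\bigr)\ch(\cE^D)\bigr]_6=\bigl[p_S^*\bigl(\alpha\sqrt{\td_S}\bigr)\ch(\cE)\bigr]_6 . \]
By Theorem~\ref{thm:lambda}(1), $\iota^*\lambda_v(\alpha)=\lambda_v(\alpha^\vee)$. Thus $D=\iota^*$ is a monodromy operator.

The isometry $D$ is the identity on the unimodular summand of \eqref{eq:split} and is $-\id$ on $h^\perp$. So it acts as $-\id$ on the discriminant group. It preserves the orientation because $h^\perp$ has exactly two positive directions.
\end{proof}

\section{The locally trivial monodromy group}\label{section:main}

In this section $X$ is an irreducible symplectic variety which is locally trivially deformation equivalent to the moduli space of an arbitrary $(m,k)$-triple. We bound $\Monlt(X)$ first from below and then from above.

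\subsection{The group $\sfW(X)$ consists of monodromy operators}

\begin{thm}\label{thm:lower}
For all $m,k\geq1$ we have $\sfW(X)\subset\Monlt(X)$.
\end{thm}

\begin{proof}
Let $M'$ and $M$ be the moduli spaces of Section~\ref{section:operators}. By Theorem~\ref{thm:deformation} it suffices to treat $X=M'$, and there exists a parallel transport operator
\[ \phi\colon\oH^2(M,\ZZ)\longrightarrow\oH^2(M',\ZZ)=\Lambda. \]
As $\phi$ is an isometry, $z=\phi(z_0)$ is isotropic of divisibility one. The group $\Monlt(M')$ contains $\Or^+(L)$ by Proposition~\ref{prop:positive}, and all transvections along $z$ by Proposition~\ref{prop:zero}(1). By Lemma~\ref{lemma:key} it contains $\Ort(\Lambda)$. By Proposition~\ref{prop:zero}(2) it also contains $\phi D\phi^{-1}$, which preserves the orientation and acts as $-\id$ on the discriminant group. This element and $\Ort(\Lambda)$ generate $\sfW(M')$.
\end{proof}

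\subsection{Restriction to the most singular locus}

Suppose now that $m>1$, and let $i\colon Y\to X$ be the most singular locus.

\begin{prop}\label{prop:restriction}
The following statements hold.
\begin{enumerate}
\item The variety $Y$ is an irreducible holomorphic symplectic manifold of $K3^{[k+1]}$ type, and $\theta=\frac1m i^*$ is an isometry from $\oH^2(X,\ZZ)$ onto $\oH^2(Y,\ZZ)$. If $X$ is the moduli space $M_v$ of an $(m,k)$-triple, then $\theta=\lambda_w\lambda_v^{-1}$.
\item Let $g$ be the monodromy of a locally trivial family of primitive symplectic varieties along a loop based at $X$. The most singular loci of the fibres form a smooth proper family of irreducible holomorphic symplectic manifolds, whose monodromy along the same loop is $\theta g\theta^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $X=M_v$. Since $i_{d+1}=\sigma_d\circ(i_d,\id)$, Theorem~\ref{thm:lambda}(2) gives
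\[ i_{d+1}^*\lambda_{(d+1)w}=i_d^*\lambda_{dw}+\lambda_w\qquad(1\leq d<m). \]
Hence $i_m^*\lambda_v=m\lambda_w$, which proves (1) in this case.

Next let $p\colon\cX\to B$ be a locally trivial family of primitive symplectic varieties in which one fibre satisfies (1). We may assume that $B$ is reduced. In a product chart $V\times B'$, the $j$-th iterated singular loci of the fibres form the subspace $V_j\times B'$. They therefore form a closed subspace of $\cX$ which is proper and locally a product over $B$. Its image in $B$ is open and closed, so it is either empty or all of $B$. Consequently the most singular loci form a smooth proper family $q\colon\cY\to B$.

The fibres of $q$ are K\"ahler, being submanifolds of K\"ahler spaces. One of them is irreducible holomorphic symplectic of $K3^{[k+1]}$ type, so all of them are \cite{Bea}. Restriction to $\cY$, divided by $m$, is a morphism of local systems
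\[ R^2p_*\QQ\longrightarrow R^2q_*\QQ . \]
The integral lattices and their forms are locally constant. Since this morphism is an isometry of the integral lattices at one point, it is so at every point.

Applying this to a family joining $M_v$ to $X$ proves (1). We may then apply it to any family containing $X$. This proves (2), because a morphism of local systems commutes with parallel transport.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorems A and B]
By Proposition~\ref{prop:restriction}, the map $i^\sharp$ is well defined and is conjugation by the isometry $\theta$. In particular it is an injective homomorphism. Theorems~\ref{thm:lower} and~\ref{thm:Markman} give
\[ \sfW(Y)=\theta\,\sfW(X)\,\theta^{-1}\subset\theta\,\Monlt(X)\,\theta^{-1}\subset\Mon^2(Y)\subset\sfW(Y). \]
All three inclusions are therefore equalities. The first says that $\Monlt(X)=\sfW(X)$, and the second that $i^\sharp$ is an isomorphism. If $X=M_v$, then $\theta=\lambda_w\lambda_v^{-1}$, so $i^\sharp$ becomes the identity when both cohomology groups are identified with $v^\perp=w^\perp$.
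\end{proof}

\end{document}
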